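\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Sym}{\R^{2\times2}_{\rm sym}}
\newcommand{\ts}{\overset{2}{\rightharpoonup}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Periodically wrinkled plates up to the Kirchhoff energy scale}
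\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vel\v ci\'c found the $\Gamma$-limit of nonlinear elasticity for a plate of thickness $h^2$ with mid-surface $h^2\theta(x'/h)$ when the energy is of order $h^8$. We treat the energies $h^\beta$, $4\le\beta<8$. For $\beta>4$ the periodic shape $\theta$ is arbitrary. The endpoint $\beta=4$ is the critical case of homogenized bending theory, in which the thickness is the square of the period. There we obtain the $\Gamma$-limit on all $H^2$ isometries, and the convergence of minimizers, under an explicit bound on $\theta$. The limit energy is in general not quadratic in the curvature, and is given by a von K\'arm\'an cell problem. For arbitrary shapes and periodic composites we identify the limit up to an explicit curvature. A restriction is unavoidable: for a sinusoidal corrugation we compute the energy in closed form and find the exact amplitude at which the formula stops being the $\Gamma$-limit.
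\end{abstract}

\section{Introduction}

Two-dimensional theories of elastic plates arise from three-dimensional nonlinear elasticity as $\Gamma$-limits, and the theory obtained depends on the size of the energy. For a flat homogeneous plate of thickness $t$, Friesecke, James and M\"uller \cite{FJM02,FJM06} showed that an energy per unit volume of order $t^2$ gives Kirchhoff's bending theory, the order $t^4$ gives the F\"oppl--von K\'arm\'an theory, and the orders in between give a bending theory with the constraint $\det\nabla^2v=0$.

Vel\v ci\'c \cite{V13} considered a wrinkled plate of thickness $t=h^2$ whose mid-surface is the graph of $h^2\theta(x'/h)$, with $\theta$ periodic, and derived its model at the energy $t^4=h^8$. Periodic composites at the von K\'arm\'an energy are treated in \cite{NV} for plates and in \cite{HV} for shells. For wrinkled models derived from the linear Koiter theory see \cite{AJMT} and the recent paper \cite{HMP}.

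At the bending energy $t^2$ less is known. For flat plates with material period $\eps$, the case $t\gtrsim\eps$ is treated in \cite{HNV}, the case $\eps^2\ll t\ll\eps$ in \cite{V15}, and the case $t\ll\eps^2$ in \cite{CC}; see also \cite{NO}. The case $t\sim\eps^2$ is left open in both \cite{V15} and \cite{CC}, and we know of no later result on it. As explained in \cite{V15}, the square of the microscopic slope then enters the strain at leading order. Convexity is lost, and oscillations on scales other than $\eps$ may lower the energy. The plate of \cite{V13} has exactly these proportions.

In this paper we extend the result of \cite{V13} to the energies $h^\beta$, $4\le\beta<8$. We allow any period $\eps\gg t$ and a periodically varying material. If the energy is of order $t^2\kappa^2$ with $t\ll\kappa\le1$, the model depends on $\lambda=\lim\kappa\eps^2/t$. For the plate of \cite{V13}, $\lambda=0$ if $4<\beta<8$ and $\lambda=1$ if $\beta=4$. The main result, Theorem~\ref{main}, says that the $\Gamma$-limit is given by the nonlinear cell problem \eqref{cell} whenever the stress in the cell does not buckle a flat infinite plate. We verify this condition in the following situations.
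\begin{itemize}
\item If $\lambda=0$, it always holds.
\item If the material is homogeneous, as in \cite{V13}, and $\theta$ satisfies the bound \eqref{small}, it holds for every finite $\lambda$ and \emph{every curvature}. This gives a complete $\Gamma$-convergence theorem in the critical case. The reason is that strong bending flattens the wrinkles, so the membrane stress stays bounded.
\item For any shape and any periodic material, including the flat composites of \cite{V15,CC}, it holds up to an explicit curvature.
\end{itemize}
For $\lambda=\infty$ and a homogeneous material we obtain the energy of the flat plate, for every $\theta$. In Theorem~\ref{sine} we take $\theta=H\cos2\pi y_1$ and an isotropic material with Poisson ratio $\nu_0$. We solve the cell problem and show that the resulting energy is the $\Gamma$-limit if and only if $(1-\nu_0^2)H^2\le2/3$. Thus the buckling condition is sharp in this example, and the cell formula is false for general shapes. Beyond the buckling threshold we identify the limit only for certain cylindrical deformations of this corrugation; see Remark~\ref{open}.

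For the lower bound we add the Gauss equation to the energy, with the Airy stress function as multiplier. The use of a null Lagrangian to justify a one-cell formula goes back, in bulk elasticity at small strains, to Neukamm and Sch\"affner \cite{NS}, and the failure of such formulas through buckling to M\"uller \cite{M}. Smoothing the mid-surface in order to use its Gauss curvature is an idea of \cite{CC}. We smooth on a scale between $t$ and $\eps$ and use a quadratic commutator estimate of the kind employed in \cite{CDS}. The recovery sequence builds on \cite{S,HNV,V15}.

Throughout, $x=(x',x_3)$, $I=(-\frac12,\frac12)$ and $Y=[0,1]^2$. Greek indices range over $\{1,2\}$ and are summed when repeated. We write $A\cdot B=\tr(A^TB)$, $|A|^2=A\cdot A$, and $G''$ for the upper left $2\times2$ block of $G$. Matrices of size $2\times2$ are extended by zeros when needed. The subscript $\#$ indicates periodicity, and a dot, as in $\dot H^2_\#(Y)$, indicates zero mean.

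\section{Setting up the problem}

Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz domain with piecewise $C^1$ boundary, and let $\Omega=\omega\times I$. Let $\theta\in C^2_\#(Y)$. After translating the plate we may assume $\int_Y\theta=0$. The thickness $t$ runs through a sequence tending to zero. The period $\eps=\eps(t)$ and the curvature scale $\kappa=\kappa(t)\in(0,1]$ satisfy
\begin{equation}\label{scales}
\eps\to0,\qquad \frac t\eps\to0,\qquad \frac t\kappa\to0,\qquad
\lambda_t:=\frac{\kappa\eps^2}{t}\to\lambda\in[0,\infty].
\end{equation}
We assume that either $\kappa=1$ (\emph{case K}) or $\kappa\to0$ (\emph{case L}). The plate of \cite{V13} at the energy $h^\beta$ corresponds to $t=h^2$, $\eps=h$ and $\kappa=\lambda_t=h^{\beta/2-2}$.

Let $n^t$ be the upward unit normal to the graph of $t\theta(x'/\eps)$. The plate occupies $\hat\Omega^t=\Theta^t(\Omega)$, where
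\[
\Theta^t(x)=(x',0)+Z^t(x),\qquad Z^t(x)=t\theta(x'/\eps)e_3+tx_3n^t(x').
\]
Put $\nabla_t=(\partial_1,\partial_2,t^{-1}\partial_3)$. Since $n^t=e_3+O(t/\eps)$ and $\nabla n^t=O(t/\eps^2)$, we have, uniformly on $\R^2\times I$,
\begin{equation}\label{chart}
\nabla_t\Theta^t=\Id+O(t/\eps),\qquad Z^t=t\big(\theta(x'/\eps)+x_3\big)e_3+o(t).
\end{equation}
In particular $(x',tx_3)\mapsto\Theta^t(x)$ is bi-Lipschitz, with constants tending to $1$.

The stored energy $W:\R^2\times I\times\R^{3\times3}\to[0,\infty]$ is Borel measurable, $Y$-periodic in the first variable, and satisfies
\begin{enumerate}
\item[i)] $W(y,x_3,RP)=W(y,x_3,P)$ for $R\in\SO$;
\item[ii)] $W(y,x_3,P)\ge c\dist^2(P,\SO)$ for some $c>0$;
\item[iii)] $W(y,x_3,\Id+G)=\frac12Q_3(y,x_3,G)+o(|G|^2)$ uniformly in $(y,x_3)$, where $Q_3$ is a quadratic form in $G$ with bounded coefficients.
\end{enumerate}
Then $Q_3$ depends only on $\sym G$, and there are $0<c_1\le c_2$ such that
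\[
c_1|G|^2\le Q_2(y,x_3,G):=\min_{d\in\R^3}Q_3(y,x_3,G+d\otimes e_3)\le c_2|G|^2,\qquad G\in\Sym.
\]
We call $W$ \emph{homogeneous} if it does not depend on $(y,x_3)$. We set $Q_*=Q_2$ in that case and $Q_*=c_1|\cdot|^2$ otherwise. \emph{If $\lambda=\infty$ we always assume that $W$ is homogeneous.}

The strain energy of $w\in H^1(\hat\Omega^t;\R^3)$, divided by $t\cdot t^2\kappa^2$, is
\[
\cE^t(w)=\frac1{t^2\kappa^2}\int_\Omega W\big(x'/\eps,x_3,(\nabla w)\circ\Theta^t\big)\det\nabla_t\Theta^t\,dx.
\]
The set $\cA$ of limit configurations, their curvature $A$, their normal $\nu$, and convergence are defined as follows.
\begin{itemize}
\item[K.] $\cA=\{u\in H^2(\omega;\R^3):\nabla u^T\nabla u=\Id\}$, $\nu=\partial_1u\wedge\partial_2u$, and $\partial_{\alpha\beta}u=A_{\alpha\beta}\nu$. We write $w^t\to u$ if $w^t\circ\Theta^t\to u$ in $L^2(\Omega)$.
\item[L.] $\cA=\{v\in H^2(\omega):\det\nabla^2v=0\}$, $\nu=e_3$, and $A=\nabla^2v$. We write $w^t\to v$ if $\kappa^{-1}\big(w^t\circ\Theta^t-(x',0)\big)\to ve_3$ in $L^2(\Omega)$.
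\end{itemize}
We denote an element of $\cA$ by $z$ in both cases. The index $t$ is dropped where no confusion can arise.

\section{Two-scale convergence}

Let $\omega'\subset\R^2$ be a disc. We write $g^t\ts g$ if $(g^t)$ is bounded in $L^2(\omega')$ and
$\int g^t\psi(x',x'/\eps)\,dx'\to\iint g\psi\,dy\,dx'$ for all $\psi\in L^2(\omega';C_\#(Y))$. The variable $x_3$, if present, is a parameter. We use the following standard facts; see \cite{A,CDG}, and \cite{V13,CC} for (T3).
\begin{enumerate}
\item[(T1)] Bounded sequences have two-scale convergent subsequences. If $g^t\ts g$ and $b^t\to b$ boundedly in measure, then $b^tg^t\ts bg$.
\item[(T2)] Let $a(y,\cdot)$ be a bounded, measurable, periodic family of nonnegative quadratic forms on $L^2(I;\R^n)$. If $g^t\ts g$ and $\chi\in C_c(\omega')$, then $\liminf\int\chi^2a(x'/\eps,g^t)\ge\iint\chi^2a(y,g)$.
\item[(T3)] If $X^t\rightharpoonup X$ in $H^2(\omega')$, then along a subsequence $\nabla^2X^t\ts\nabla^2X+\nabla_y^2X_1$ for some $X_1\in L^2(\omega';\dot H^2_\#(Y))$.
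\end{enumerate}
We also use the identity
\begin{equation}\label{det}
\int F\det\nabla^2\psi=-\frac12\int\cof\nabla^2F\cdot\nabla\psi\otimes\nabla\psi .
\end{equation}
It holds for $F,\psi\in H^2_{\rm loc}$ if one of them has compact support, or if both are periodic and we integrate over a period.

For $\lambda<\infty$ let $\cF$ be the set of all $F\in H^2_\#(Y)$ such that
\begin{equation}\label{stab}
\int_{\R^2}\Big(\frac1{24}Q_*(\nabla^2\psi)-\lambda F\det\nabla^2\psi\Big)dy\ge0\qquad\text{for all }\psi\in C_c^\infty(\R^2).
\end{equation}
By \eqref{det}, with $\sigma=\cof\nabla^2F$ this reads $\int\frac1{12}Q_*(\nabla^2\psi)+\lambda\sigma\cdot\nabla\psi\otimes\nabla\psi\ge0$. It is the classical condition that the stress $\lambda\sigma$ does not buckle a flat plate. The set $\cF$ is closed, convex and invariant under translations. Hence, by mollification, its smooth elements are dense in it. For $\lambda=\infty$ we put $\cF=\{0\}$ and read $\lambda F$ as $0$.

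The integrand in \eqref{stab} need not be convex, but along Hessians it behaves as if it were.

\begin{lemma}\label{lsc}
Let $F\in\cF$ and $b(y,K)=\frac1{24}Q_*(K)-\lambda F(y)\det K$. If $(X^t)$ is bounded in $H^2(\omega')$ and $\nabla^2X^t\ts K$, then for $\chi\in C_c^\infty(\omega')$
\[
\liminf_{t\to0}\int\chi^2b(x'/\eps,\nabla^2X^t)\,dx'\ge\iint\chi^2b(y,K)\,dy\,dx'.
\]
\end{lemma}

\begin{proof}
We may assume $X^t\rightharpoonup X$ and $K=\nabla^2X+\nabla^2_yX_1$. Take a smooth $\tilde X_1$, periodic in $y$, and put $\tilde K=\nabla^2X+\nabla_y^2\tilde X_1$ and $\psi^t=X^t-X-\eps^2\tilde X_1(x',x'/\eps)$. Then
\[
\nabla^2X^t=\tilde K(x',x'/\eps)+\nabla^2\psi^t+o(1)\ \text{ in }L^2,\qquad\nabla^2\psi^t\ts K-\tilde K.
\]
Since $\psi^t\rightharpoonup0$ in $H^2$, we have $\chi\nabla^2\psi^t-\nabla^2(\chi\psi^t)\to0$ in $L^2$. By \eqref{stab} and scaling, $\int b(x'/\eps,\nabla^2(\chi\psi^t))\ge0$. Expanding the quadratic form $b$, we find that the lower limit is at least $\iint\chi^2\big(b(y,K)-b(y,K-\tilde K)\big)$. Now let $\tilde X_1\to X_1$.
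\end{proof}

Put $\rho=\sqrt{t\eps}$, so that $t\ll\rho\ll\eps$. Let $g^\rho$ be the convolution of $g$, in $x'$, with a standard even mollifier $\eta_\rho$ of radius $\rho$. We call a sequence on a fixed neighbourhood of $\overline{\omega'}$ \emph{negligible} if it has the form
\[
g_0^t+g_1^t+t(\partial_1g_2^t+\partial_2g_3^t),\qquad \|g_0^t\|_{L^2}\to0,\quad\|g_1^t\|_{L^1}=o(\rho),\quad\|g_2^t\|_{L^2}+\|g_3^t\|_{L^2}\le C.
\]

\begin{lemma}\label{negl}
\begin{enumerate}
\item[a)] If $g^t\ts g$, then $(g^t)^\rho\ts g$.
\item[b)] If $(g^t)$ is negligible, then $(g^t)^\rho\to0$ in $L^2(\omega')$. If it is also bounded in $L^2$, then $g^t\ts0$.
\item[c)] A negligible sequence stays negligible when multiplied by smooth functions $b^t$ which are bounded in $L^\infty\cap H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), move the mollifier onto a smooth test function and use $\rho\ll\eps$. For b), use $\|\eta_\rho\|_{L^2}+\|\nabla\eta_\rho\|_{L^1}\le C/\rho$ and a). For c), write $tb\,\partial_\alpha g=t\partial_\alpha(bg)-tg\,\partial_\alpha b$; the last term is $O(t)$ in $L^1$.
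\end{proof}

\section{$\Gamma$-convergence}

We rely on the rigidity theorem of \cite{FJM02}: for a bounded Lipschitz domain $U\subset\R^3$ and $w\in H^1(U;\R^3)$ there is $R\in\SO$ with $\|\nabla w-R\|_{L^2(U)}\le C\|\dist(\nabla w,\SO)\|_{L^2(U)}$. The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of $U$; see \cite{FJM06}. Given $w^t$, we write
\[
P=(\nabla w^t)\circ\Theta^t,\qquad e^t(x')=\frac1{t^2\kappa^2}\int_IW(x'/\eps,x_3,P)\,dx_3 .
\]
By \eqref{chart}, $\cE^t(w^t)=(1+o(1))\int_\omega e^t$. The proof of \cite[Theorem 6]{FJM06} uses rigidity only on cells of size $t$. As observed in \cite{V13}, it therefore applies to uniformly bi-Lipschitz images of the flat plate. It gives constant rotations $\bar R^t$ with
\begin{equation}\label{global}
\|P-\bar R^t\|^2_{L^2(\Omega)}\le C\kappa^2\cE^t(w^t).
\end{equation}
Since $\nabla_t(w^t\circ\Theta^t)=P\nabla_t\Theta^t$, Poincar\'e's inequality gives $c^t\in\R^3$ with
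\begin{equation}\label{global2}
\|w^t\circ\Theta^t-\bar R^t\Theta^t-c^t\|^2_{H^1(\Omega)}\le C\kappa^2\cE^t(w^t).
\end{equation}

\subsection{Compactness result}

\begin{lemma}\label{rot}
Let $\cE^t(w^t)\le C$ and let $e^t\,dx'$ converge weakly$*$ to a measure $\mu$ on $\omega$. There is a finite set $\Sigma$ such that, for every open $U\Subset\omega\setminus\Sigma$ and all small $t$, there is a smooth map $R=R^t:U\to\SO$ with
\begin{equation}\label{rotest}
\|P-R\|_{L^2(U\times I)}\le Ct\kappa,\qquad\|\nabla R\|_{L^2(U)}\le C\kappa .
\end{equation}
The constant does not depend on $U$.
\end{lemma}

\begin{proof}
Let $B_{2t}(a)\subset\omega$ and $m_a=\int_{B_{2t}(a)}e^t$. Rigidity on $\Theta^t(B_{2t}(a)\times I)$ gives a rotation $R_a$ with $\int_{B_{2t}(a)\times I}|P-R_a|^2\le Ct^2\kappa^2m_a$. Hence $\tilde R=\eta_t*\int_IP\,dx_3$ satisfies
\[
|\tilde R-R_a|^2+t^2|\nabla\tilde R|^2\le C\kappa^2m_a\quad\text{on }B_t(a).
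\]
Summing over a covering of $U$ with bounded overlap gives \eqref{rotest} for $\tilde R$. Let $\Sigma$ be the set of atoms of $\mu$ of mass at least $\delta$. By compactness of $\overline U$, we have $\sup_{a\in U}m_a\le\delta$ for small $t$. If $\delta$ is small enough, the nearest point projection $R$ of $\tilde R$ onto $\SO$ is smooth and satisfies \eqref{rotest}.
\end{proof}

\begin{lemma}\label{comp}
Let $\cE^t(w^t)\le C$. After composition with rigid motions (translations in case K), a subsequence of $(w^t)$ converges. The limit $z$ of any convergent sequence of bounded energy belongs to $\cA$, and the rotations of Lemma~\ref{rot} then satisfy
\begin{equation}\label{weak}
Re_3\to\nu,\qquad\kappa^{-1}\partial_\alpha Re_\beta\rightharpoonup A_{\alpha\beta}\nu\qquad\text{in }L^2(U).
\end{equation}
\end{lemma}

\begin{proof}
In case K, $\nabla_t(w^t\circ\Theta^t)$ is bounded in $L^2$. Up to translations and a subsequence, $w^t\circ\Theta^t\rightharpoonup u(x')$ in $H^1(\Omega)$. By \eqref{rotest}, $R\rightharpoonup(\partial_1u,\partial_2u,\nu)$ in $H^1(U)$. The bound on $\nabla R$ is independent of $U$, and points are removable for $H^1$ in the plane. Thus $u\in\cA$ and \eqref{weak} holds.

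In case L we may arrange $\bar R^t=\Id$ and $c^t=0$. Then $\kappa^{-1}\nabla_t(w^t\circ\Theta^t-\Theta^t)$ is bounded in $L^2$, and a subsequence of $\kappa^{-1}(w^t\circ\Theta^t-\Theta^t)$ converges weakly in $H^1(\Omega)$ to some $V(x')$. Also $\kappa^{-1}(R-\Id)\rightharpoonup S$ in $H^1(U)$, where $S$ is skew and $Se_\alpha=\partial_\alpha V$. As before $V\in H^2(\omega)$. The pair $(V_1,V_2)$ is an infinitesimal rigid motion, which we remove by a rigid motion of size $O(\kappa)$. Since $Z^t=o(\kappa)$, we get $w^t\to v=V_3$ and \eqref{weak}. If $(w^t)$ converges from the start, then \eqref{global2} forces $|\bar R^t-\Id|+|c^t|\le C\kappa$, and the same argument applies without any rigid motion. The remaining assertion, $\det\nabla^2v=0$, is proved in Lemma~\ref{ident}, whose proof does not use it.
\end{proof}

\subsection{Lower bound}

Let $w^t\to z$ have bounded energy, and let $\mu$ and $\Sigma$ be as in Lemma~\ref{rot}. Fix a disc $\omega'\Subset\omega\setminus\Sigma$ and take $R$ on a slightly larger disc. Define
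\[
G=\frac{R^TP-\Id}{t\kappa},\qquad\hat G=G\,\mathbf 1_{\{|G|\le(t\rho)^{-1/2}\}},\qquad\hat K=-12\int_Ix_3\sym\hat G''\,dx_3 .
\]
The sequence $G$ is bounded in $L^2$, and
\begin{equation}\label{trunc}
\|G-\hat G\|_{L^1}\le C\sqrt{t\rho}=o(\rho),\qquad t\kappa\|\hat G\|_{L^\infty}\to0 .
\end{equation}

\begin{lemma}\label{ident}
We have $\det A=0$. Along a subsequence there are $B\in L^2(\omega'\times Y;\Sym)$, $\varphi\in L^2(\omega';\dot H^2_\#(Y))$ and a bounded sequence $(X^t)$ in $H^2(\omega';\R^3)$ such that, with $K=A+\nabla_y^2\varphi$,
\begin{gather}
\sym\hat G''\ts B-(\theta(y)+x_3)K,\label{id1}\\
\partial_{\alpha\beta}X^t-(\hat K_{\alpha\beta}Re_3)^\rho\to0\ \text{ in }L^2(\omega'),\qquad\partial_{\alpha\beta}X^t\ts K_{\alpha\beta}\nu.\label{id2}
\end{gather}
If $\lambda<\infty$, then for all $F\in C^\infty_\#(Y)$ and $\chi\in C_c^\infty(\omega')$
\begin{equation}\label{id3}
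\lim_{t\to0}\lambda\int\chi^2F(x'/\eps)\sum_{i=1}^3\det\nabla^2X_i^t\,dx'=-\iint\chi^2B\cdot\cof\nabla^2F\,dy\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the strain.} The matrices $\Lambda_\alpha=\kappa^{-1}R^T\partial_\alpha R$ are skew and bounded in $L^2$. Put $k_{\alpha\beta}=(\Lambda_\alpha)_{3\beta}$ and $D=w^t\circ\Theta^t-RZ^t$. By the chain rule,
\begin{equation}\label{D}
\partial_\alpha D=R(e_\alpha+t\kappa M_\alpha),\qquad\partial_3D=t^2\kappa RGn^t,\qquad M_\alpha:=G\partial_\alpha\Theta^t-t^{-1}\Lambda_\alpha Z^t.
\end{equation}
The matrix $M=(M_1,M_2)$ is bounded in $L^2$, and \eqref{chart} gives
\begin{equation}\label{M}
M_{\beta\alpha}=G_{\beta\alpha}+\big(\theta(x'/\eps)+x_3\big)k_{\alpha\beta}+o(1)\quad\text{in }L^2.
\end{equation}
We denote averages over $I$ by a bar. Equating mixed derivatives in \eqref{D} yields
\[
\partial_3(RM_\alpha)=t\,\partial_\alpha(RGn^t),\qquad R(\Lambda_1e_2-\Lambda_2e_1)=t\big(\partial_2(R\bar M_1)-\partial_1(R\bar M_2)\big).
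\]
Let $j\in C(\bar I)$ have mean zero. Test the first identity with the primitive of $j$ that vanishes at $\pm\frac12$. By Lemma~\ref{negl} c), $\int_IjM\,dx_3$ is negligible. By the second identity,
\[
\Lambda_1e_2-\Lambda_2e_1=\big((\Lambda_1)_{12},\,(\Lambda_2)_{12},\,k_{12}-k_{21}\big)
\]
is negligible. Taking $j=x_3$ and using \eqref{M} and \eqref{trunc}, we conclude that $k-\hat K$ is negligible. Therefore
\begin{equation}\label{key}
\kappa^{-1}\partial_\alpha Re_\beta-\hat K_{\alpha\beta}Re_3=R(\Lambda_\alpha e_\beta-\hat K_{\alpha\beta}e_3)\quad\text{is negligible.}
\end{equation}
Pass to a subsequence along which $G$, $M$ and $k$ converge two-scale. By Lemma~\ref{negl} b), $k$ and $\hat K$ have the same symmetric limit $K$, and the limit $B$ of $\sym M''$ does not depend on $x_3$. Now \eqref{id1} follows from \eqref{M} and \eqref{trunc}.

\emph{Step 2: the smoothed surface.} Let $V=\bar D^\rho$. By \eqref{D} and \eqref{key},
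\[
\kappa^{-1}\partial_{\alpha\beta}V=\big(\kappa^{-1}\partial_\alpha Re_\beta+t\,\partial_\alpha(R\bar M_\beta)\big)^\rho=(\hat K_{\alpha\beta}Re_3)^\rho+o(1)\quad\text{in }L^2(\omega').
\]
Subtracting an affine map from $\kappa^{-1}V$ we obtain $X^t$, bounded in $H^2$. Then \eqref{id2} holds by (T1) and Lemma~\ref{negl} a). By \eqref{weak}, $\partial_{\alpha\beta}X^t\rightharpoonup A_{\alpha\beta}\nu$. So (T3) gives $K=A+\nabla_y^2\varphi$, where $\varphi$ is the scalar product of $\nu$ with the corrector in (T3).

\emph{Step 3: the Gauss equation.} For $g,g'\in L^2$,
\[
\big((gg')^\rho-g^\rho g'^\rho\big)(x')=\frac12\iint\eta_\rho(a)\eta_\rho(b)\big(g(x'-a)-g(x'-b)\big)\big(g'(x'-a)-g'(x'-b)\big)\,da\,db.
\]
By \eqref{D} and \eqref{rotest}, a translation by at most $2\rho$ changes $\nabla\bar D$ by $O(\kappa\rho)$ in $L^2$. Moreover $\nabla\bar D^T\nabla\bar D=\Id+2t\kappa\sym\bar M''+t^2\kappa^2\bar M^T\bar M$. Hence
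\[
\nabla V^T\nabla V=\Id+2t\kappa(\sym\bar M'')^\rho+O(\kappa^2\rho^2)\quad\text{in }L^1(\omega').
\]
Apply \eqref{det} to each component of $V$ and sum. For $\Phi\in C_c^\infty(\omega')$ we obtain
\begin{equation}\label{gauss}
\Big|\frac t\kappa\int(\sym\bar M'')^\rho\cdot\cof\nabla^2\Phi+\int\Phi\sum_i\det\nabla^2X_i^t\Big|\le C\rho^2\|\nabla^2\Phi\|_{L^\infty}.
\end{equation}
For fixed $\Phi$, the weak continuity of the Hessian determinant gives $0=\sum_i\det(\nu_iA)=\det A$. If $\lambda<\infty$, take $\Phi=\chi^2F(x'/\eps)$ and multiply \eqref{gauss} by $\lambda_t$. We have $\eps^2\nabla^2\Phi=\chi^2(\nabla^2F)(x'/\eps)+O(\eps)$ and $\rho/\eps\to0$, so \eqref{id3} follows.
\end{proof}

The limit in \eqref{id3} cannot in general be expressed through $\det K$, because determinants are not two-scale continuous. We therefore keep this term together with the energy. Define
\[
q(y,B,K)=\frac12\int_IQ_2\big(y,x_3,B-(\theta(y)+x_3)K\big)\,dx_3 .
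\]
Then
\begin{equation}\label{coer}
q(y,B,K)\ge\frac12Q_*(B-\theta K)+\frac1{24}Q_*(K),
\end{equation}
with equality if $W$ is homogeneous. For $F\in H^2_\#(Y)$ put
\begin{gather*}
\cL_F(B,K)=\int_Y\big(q(y,B,K)-B\cdot\cof\nabla^2F-\lambda F\det K\big)\,dy,\\
L_F(A)=\inf\big\{\cL_F(B,A+\nabla^2\varphi):B\in L^2(Y;\Sym),\ \varphi\in\dot H^2_\#(Y)\big\}.
\end{gather*}

\begin{corollary}\label{lower}
Let $e$ be the density of the absolutely continuous part of $\mu$. Then $\liminf\cE^t(w^t)\ge\int_\omega e$, and for almost every $x'\in\omega$
\[
e(x')\ge L_F(A(x'))\qquad\text{for all }F\in\cF.
\]
\end{corollary}

\begin{proof}
The first claim holds because $\liminf\int_\omega e^t\ge\mu(\omega)$. By i), iii) and \eqref{trunc},
\[
e^t\ge\frac12\int_IQ_2(x'/\eps,x_3,\sym\hat G'')\,dx_3-o(1)\int_I|G|^2dx_3 .
\]
By the Cauchy--Schwarz inequality, the quadratic form
\[
g\mapsto\frac12\int_IQ_2(y,x_3,g)\,dx_3-\frac1{24}Q_*\Big(12\int_Ix_3g\,dx_3\Big)
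\]
is nonnegative on $L^2(I;\Sym)$. Let $\chi\in C_c^\infty(\omega')$. By (T2) and \eqref{id1},
\[
\int\chi^2d\mu\ge\iint\chi^2\Big(q(y,B,K)-\frac1{24}Q_*(K)\Big)+\liminf\frac1{24}\int\chi^2Q_*(\hat K).
\]
Since $|Re_3|=1$, Jensen's inequality and \eqref{id2} give
\[
\int\chi^2Q_*(\hat K)\ge\int\chi^2\sum_iQ_*(\nabla^2X_i^t)-o(1).
\]
Let $F\in\cF$ be smooth. Subtract and add $\lambda\int\chi^2F(x'/\eps)\sum_i\det\nabla^2X^t_i$. Apply Lemma~\ref{lsc} to each $X_i^t$, and \eqref{id3} to the added term. As $|\nu|=1$, the result is
\[
\int\chi^2d\mu\ge\int\chi^2\cL_F\big(B(x',\cdot),K(x',\cdot)\big)\,dx'.
\]
Thus $e\ge\cL_F(B,K)$ almost everywhere in $\omega'$, simultaneously for a countable dense set of smooth $F\in\cF$. Since $\cL_F(B,K)$ is continuous in $F\in H^2_\#(Y)$, the inequality holds for all $F\in\cF$ outside one null set. Countably many discs $\omega'$ cover $\omega\setminus\Sigma$.
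\end{proof}

We now introduce the cell problem. Let $\lambda<\infty$, $\det A=0$ and $k\in\mathbb N$. To a \emph{corrector} $(B_0,\zeta,\varphi)\in\Sym\times\dot H^1_\#(kY;\R^2)\times\dot H^2_\#(kY)$ we associate
\begin{equation}\label{BK}
B=B_0+\sym\nabla\zeta+\lambda\Big(\frac12\nabla\varphi\otimes\nabla\varphi-\varphi A\Big),\qquad K=A+\nabla^2\varphi,
\end{equation}
and we define
\begin{equation}\label{cell}
W_\lambda^k(A)=\min_{B_0,\zeta,\varphi}\frac1{k^2}\int_{kY}q(y,B,K)\,dy,\qquad W_\lambda=W^1_\lambda,\qquad W_\lambda^{\rm hom}=\inf_kW_\lambda^k .
\end{equation}
The minimum exists by \eqref{coer}, Korn's inequality and the compact embedding $H^2\subset W^{1,4}$. For $\lambda=\infty$ we set $W_\infty=W_\infty^{\rm hom}=\frac1{24}Q_2$.

Let $k=1$. By \eqref{det} and $\det K=\cof A\cdot\nabla^2\varphi+\det\nabla^2\varphi$, every pair \eqref{BK} satisfies
\begin{equation}\label{null}
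\cL_F(B,K)=\int_Yq(y,B,K)\,dy\qquad\text{for all }F\in H^2_\#(Y).
\end{equation}
In particular $L_F\le W_\lambda$. At a critical point of the cell functional, variation of $B_0$ and $\zeta$ shows that the stress $\sigma=\partial_Bq(y,B,K)$ has mean zero and is divergence free. By Fourier series, $\sigma=\cof\nabla^2F$ for a unique $F\in\dot H^2_\#(Y)$, the \emph{Airy function} of the critical point.

\begin{definition}
A symmetric matrix $A$ with $\det A=0$ is \emph{stable} if the cell problem with $k=1$ has a critical point whose Airy function belongs to $\cF$. For $\lambda=\infty$ every such $A$ is called stable.
\end{definition}

\begin{lemma}\label{calib}
Let $\lambda<\infty$ and let $F$ be the Airy function of a critical point. Suppose that the inequality \eqref{stab}, with $Y$ in place of $\R^2$, holds for all $\psi\in H^2_\#(Y)$. This is the case if $F\in\cF$. Then the critical point is a minimizer and $L_F(A)=W_\lambda(A)$.
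\end{lemma}

\begin{proof}
The periodic inequality follows from \eqref{stab} by cutting off $\psi$ outside large squares. Together with \eqref{coer} it shows that the quadratic functional $(B,\varphi)\mapsto\cL_F(B,A+\nabla^2\varphi)$ is convex. At the critical point its derivative in $B$ is $\sigma-\cof\nabla^2F=0$. By \eqref{null} its derivative also vanishes along the variations of $(B,\varphi)$ induced through \eqref{BK} by variations of $\varphi$. Hence its derivative in $\varphi$ is zero, and the critical point minimizes it. By \eqref{null}, the energy of the critical point therefore equals $L_F(A)\le W_\lambda(A)$.
\end{proof}

\begin{lemma}\label{crit}
Let $\lambda<\infty$ and $\det A=0$. Then $A$ is stable if
\begin{equation}\label{smallA}
\lambda^2|A|^2\big(1+12\|\theta\|_{L^2(Y)}^2\big)\le21\,(c_1/c_2)^2 .
\end{equation}
If $W$ is homogeneous and
\begin{equation}\label{small}
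\|\nabla^2\theta\|_{L^2(Y)}^2+3\|\nabla\theta\|_{L^4(Y)}^4\le21\,(c_1/c_2)^2,
\end{equation}
then every such $A$ is stable.
\end{lemma}

\begin{proof}
For $\lambda=0$ there is nothing to prove. Let $\lambda>0$, and let $\sigma$ and $F$ belong to a minimizer. Since $\sum_{j\in\Z^2\setminus0}|j|^{-4}<6.03$, Fourier series give
\[
\|F\|_{L^\infty}\le\frac{\sqrt{6.03}}{4\pi^2}\|\nabla^2F\|_{L^2}\le\frac1{16}\|\sigma\|_{L^2}.
\]
As $|\det K|\le\frac12|K|^2$, the integrand in \eqref{stab} is nonnegative if $\lambda|F|\le c_1/12$. It is thus enough to prove $\lambda^2\|\sigma\|_{L^2}^2\le\frac{21}{12}c_1^2$, because $\frac{21}{12}<\frac{16}9$.

In general $|\sigma|^2\le2c_2q$. Comparison with the zero corrector gives
\[
\|\sigma\|^2_{L^2}\le2c_2W_\lambda(A)\le c_2^2|A|^2\Big(\|\theta\|_{L^2}^2+\frac1{12}\Big),
\]
and the first claim follows.

If $W$ is homogeneous, then $|\sigma|^2\le c_2Q_2(B-\theta K)$. Since $\int_YQ_2(K)\ge Q_2(A)$, we obtain
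\[
\|\sigma\|_{L^2}^2\le2c_2\Big(W_\lambda(A)-\frac1{24}Q_2(A)\Big).
\]
Now compare with the corrector that flattens the wrinkles: $B_0=0$, $\zeta=-\theta\nabla\theta/\lambda$, $\varphi=-\theta/\lambda$. It has $K=A-\nabla^2\theta/\lambda$ and $B-\theta K=-\nabla\theta\otimes\nabla\theta/(2\lambda)$. Hence, for every $A$,
\begin{equation}\label{excess}
0\le W_\lambda(A)-\frac1{24}Q_2(A)\le\frac{c_2}{24\lambda^2}\big(\|\nabla^2\theta\|_{L^2}^2+3\|\nabla\theta\|_{L^4}^4\big).
\end{equation}
This proves the second claim.
\end{proof}

\subsection{Upper bound}

We call $z\in\cA$ \emph{smooth} if it is of class $C^\infty(\bar\omega)$. Its curvature is then of the form $A=\nabla^2v$, with $v$ smooth and $\det A=0$. In case K this follows from the Gauss--Codazzi equations.

\begin{lemma}\label{dense}
The smooth elements are dense in $\cA$ in the $H^2$ norm.
\end{lemma}

\begin{proof}
In case K this is Hornung's theorem \cite{H}. In case L we use two results of \cite[Theorems 7 and 10]{FJM06}. First, the Lipschitz elements of $\cA$ are dense in $\cA$. Second, if $v\in\cA$ is Lipschitz and $\delta$ is small, there is an $H^2$ isometry with third component $\delta v$ and upward normal. Its curvature is $\delta(1-\delta^2|\nabla v|^2)^{-1/2}\nabla^2v$. Approximate it by smooth isometries, divide the curvatures by $\delta$, and let $\delta\to0$. This exhibits $\nabla^2v$ as an $L^2$ limit of smooth Hessians with zero determinant.
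\end{proof}

The next lemma is a variant of a lemma of Schmidt \cite{S}. We prove it by duality.

\begin{lemma}\label{schmidt}
Let $z\in\cA$ be smooth. Every $B_0\in L^2(\omega;\Sym)$ which vanishes on $\{A=0\}$ is an $L^2$ limit of fields $\sym\nabla g-aA$ with $g\in C^\infty(\bar\omega;\R^2)$ and $a\in C^\infty(\bar\omega)$.
\end{lemma}

\begin{proof}
Let $\tau\in L^2(\omega;\Sym)$ be orthogonal to all these fields, and extend it by zero. Then $\tau\cdot A=0$ in $\omega$ and $\operatorname{div}\tau=0$ in $\R^2$. So $\tau=\cof\nabla^2\Phi$ with $\Phi\in H^2_{\rm loc}(\R^2)$. The continuous function $\Phi$ is affine on the connected set $\R^2\setminus\bar\omega$. We may therefore assume that it vanishes there and on $\partial\omega$.

By the classical description of smooth flat surfaces \cite[Section 5-8]{dC}, the open set $\{A\ne0\}$ is smoothly foliated by segments in the direction of $\ker A$, each with both ends on $\partial\omega$. The equation $\cof\nabla^2\Phi\cdot A=0$ says that the second derivative of $\Phi$ in this direction vanishes. By continuity $\Phi$ is affine on every such segment, and hence zero on it. Thus $\tau=0$ on $\{A\neq0\}$, and $\tau$ is orthogonal to $B_0$.
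\end{proof}

\begin{theorem}\label{upper}
For every $z\in\cA$ there are $w^t\to z$ with
\[
\limsup_{t\to0}\cE^t(w^t)\le\int_\omega W_\lambda^{\rm hom}(A)\,dx'\le\int_\omega W_\lambda(A)\,dx'.
\]
\end{theorem}

\begin{proof}
The function $W_\lambda^{\rm hom}$ is an infimum of continuous functions and lies between $0$ and $C|A|^2$. By Fatou's lemma its integral is upper semicontinuous under $L^2$ convergence of $A$. By Lemma~\ref{dense} and a diagonal argument we may assume that $z$ is smooth, and it suffices to reach the bound up to an arbitrarily small error.

The form $\kappa A$ satisfies the Gauss--Codazzi equations of the flat metric. Hence there is a smooth isometry $u=u_\kappa$, with normal $\nu_\kappa$, such that
\[
\partial_{\alpha\beta}u=\kappa A_{\alpha\beta}\nu_\kappa,\qquad\partial_\alpha\nu_\kappa=-\kappa A_{\alpha\beta}\partial_\beta u.
\]
Its derivatives of order at least two are $O(\kappa)$. In case K we take $u=z$. In case L we position $u$ so that $\kappa^{-1}(u-(x',0))\to ze_3$.

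Let first $\lambda<\infty$. Take smooth functions $g(x')$, $a(x')$, $\zeta(x',y)$, $\varphi(x',y)$ and $d(x',y,x_3)\in\R^3$. The last three are $kY$-periodic in $y$ and are evaluated at $y=x'/\eps$. Put
\[
r=u+p\,\nu_\kappa+b_\beta\partial_\beta u,\qquad p=\kappa\eps^2\varphi+ta=t(\lambda_t\varphi+a),\qquad b=t\kappa(g+\eps\zeta).
\]
Then
\[
\partial_\alpha r=(\delta_{\alpha\beta}+\partial_\alpha b_\beta-\kappa pA_{\alpha\beta})\partial_\beta u+(\partial_\alpha p+\kappa A_{\alpha\beta}b_\beta)\nu_\kappa .
\]
Here $\nabla p=\kappa\eps\nabla_y\varphi+O(t)$, $\nabla^2p=\kappa\nabla_y^2\varphi+O(\kappa\eps+t)$ and $\nabla^2b=O(t\kappa/\eps)$. Using \eqref{scales} and $\kappa^2\eps^2=\lambda_tt\kappa$, we obtain uniformly
\begin{equation}\label{forms}
\nabla r^T\nabla r=\Id+2t\kappa B+o(t\kappa),\qquad\partial_{\alpha\beta}r=\kappa K_{\alpha\beta}\nu_\kappa+o(\kappa),
\end{equation}
where $B$ and $K$ are given by \eqref{BK}, with derivatives in $y$ and with $B_0=\sym\nabla g-aA$.

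If $\lambda=\infty$, we take instead $p=-t\theta(x'/\eps)$ and $b=0$. Then $|\nabla p|^2=O(t\kappa/\lambda_t)$ and $\nabla^2p=O(\kappa/\lambda_t)$. So \eqref{forms} holds with $B=\theta A$ and $K=A$.

In both cases let $N$ be the unit normal of $r$ and $T=(\partial_1r,\partial_2r,N)$. By \eqref{forms}, $\nabla T=O(\kappa)$ and $\partial_\alpha N=-\kappa K_{\alpha\beta}\partial_\beta r+o(\kappa)$. Define
\[
w^t\circ\Theta^t=r+T\Big(Z^t+t^2\kappa\int_0^{x_3}d(x',x'/\eps,s)\,ds\Big).
\]
This is $u+O(t)$, so $w^t\to z$. Differentiating,
\[
\nabla_t(w^t\circ\Theta^t)=T\nabla_t\Theta^t+\big((\partial_1T)Z^t,(\partial_2T)Z^t,t\kappa Td\big)+o(t\kappa).
\]
By \eqref{chart} it follows that
\[
P=T\big(\Id-t\kappa(\theta+x_3)K+t\kappa\,d\otimes e_3+o(t\kappa)\big).
\]
Since $T^TT=\Id+2t\kappa B+o(t\kappa)$ and $\det T>0$, we have $\det P>0$ and
\[
(P^TP)^{1/2}=\Id+t\kappa\sym\big(B-(\theta+x_3)K+d\otimes e_3\big)+o(t\kappa)
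\]
uniformly. By i) and iii),
\begin{equation}\label{limen}
\cE^t(w^t)\to\frac1{2k^2}\int_\Omega\int_{kY}Q_3\big(y,x_3,B-(\theta+x_3)K+d\otimes e_3\big)\,dy\,dx .
\end{equation}
Let $d$ approach in $L^2$ the minimizer in the definition of $Q_2$. Then the right side tends to $k^{-2}\int_\omega\int_{kY}q(y,B,K)$. For $\lambda=\infty$ this equals $\frac1{24}\int_\omega Q_2(A)$, and we are done.

For $\lambda<\infty$, list a dense set of correctors of every period in a single sequence that starts with $0$. The least energy among the first $n$ of them decreases to $W^{\rm hom}_\lambda(A)$ as $n\to\infty$. Hence there is a measurable map $x'\mapsto(B_0,\zeta,\varphi)$ with finitely many values, equal to $0$ on $\{A=0\}$, whose energy is arbitrarily close to $\int_\omega W_\lambda^{\rm hom}(A)$. Its values have a common period $k$. Approximate $(\zeta,\varphi)$ by smooth functions in $L^4(\omega;H^1_\#(kY)\times H^2_\#(kY))$, and approximate $B_0$ by Lemma~\ref{schmidt}. Then $B$ and $K$ converge in $L^2$, and \eqref{limen} gives the claim.
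\end{proof}

We can now state the main result. To include loads, let $f\in L^2(\omega;\R^3)$ with $\int_\omega f=0$. In case L we assume, as in \cite{FJM06,V13}, that $f=f_3e_3$ and $\int_\omega x_\alpha f_3=0$. For body forces of order $t^2\kappa$ the rescaled total energy is
\[
\cJ^t(w)=\cE^t(w)-\frac1\kappa\int_\Omega f\cdot(w\circ\Theta^t)\,dx.
\]
Put $\cE_\lambda(z)=\int_\omega W_\lambda(A)\,dx'$ and
\[
\cJ(u)=\cE_\lambda(u)-\int_\omega f\cdot u\quad\text{(case K)},\qquad
\cJ(v,\bar R)=\cE_\lambda(v)-\bar R_{33}\int_\omega f_3v\quad\text{(case L)},
\]
where $u,v\in\cA$ and $\bar R\in\SO$.

\begin{theorem}[$\Gamma$-convergence]\label{main}
Under the assumptions of Section 2 the following hold.
\begin{enumerate}
\item Let $z\in\cA$ and let $A(x')$ be stable for almost every $x'$. This is so, for arbitrary $W$ and $\theta$, if $\lambda<\infty$ and \eqref{smallA} holds almost everywhere. Then $\liminf\cE^t(w^t)\ge\cE_\lambda(z)$ whenever $w^t\to z$, and $\cE^t(w^t)\to\cE_\lambda(z)$ for some $w^t\to z$.
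\item Every $A$ with $\det A=0$ is stable in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda=0$, with $W$ and $\theta$ arbitrary;
\item[(b)] $0<\lambda<\infty$, $W$ is homogeneous and $\theta$ satisfies \eqref{small};
\item[(c)] $\lambda=\infty$, $W$ is homogeneous and $\theta$ is arbitrary.
\end{enumerate}
\item Suppose that every $A$ with $\det A=0$ is stable. Then $\cE^t$ $\Gamma$-converges to $\cE_\lambda$, extended by $+\infty$ outside $\cA$. The functional $\cJ$ has a minimum, and $\inf\cJ^t\to\min\cJ$. If $\cJ^t(w^t)-\inf\cJ^t\to0$, then there are $c^t\in\R^3$ and a subsequence with the following property. In case K, $w^t-c^t\to u$ and $u$ minimizes $\cJ$. In case L there are rotations $\bar R^t\to\bar R$ such that $(\bar R^t)^Tw^t-c^t\to v$, and $(v,\bar R)$ minimizes $\cJ$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the lower bound in 1, we may pass to a subsequence along which the energies converge to their lower limit, assumed finite, and $e^t\,dx'$ converges weakly$*$. If $\lambda<\infty$, Corollary~\ref{lower} and Lemma~\ref{calib} give $e\ge W_\lambda(A)$ almost everywhere. If $\lambda=\infty$, then \eqref{coer} gives $e\ge L_0(A)\ge\frac1{24}Q_2(A)$. The recovery sequence is that of Theorem~\ref{upper}. The sufficient conditions in 1 and 2 follow from Lemma~\ref{crit} and the definition of stability.

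In 3, the $\Gamma$-convergence follows from 1 and Lemma~\ref{comp}. By \eqref{global2} and the conditions on $f$, the load term is at most $C(1+\cE^t(w)^{1/2})$ in absolute value. Comparison with the identity map shows that $\inf\cJ^t$ is bounded and that almost minimizers have bounded energy. Lemma~\ref{comp} provides the rigid motions and the subsequence. The load term converges to that of $\cJ$; in case L we use here that $\int_\omega f\cdot\bar R^t(x',0)=0$. Thus $\liminf\cJ^t(w^t)$ is at least the value of $\cJ$ at the limit. On the other hand, recovery sequences, rotated by an arbitrary $\bar R$ in case L, show that $\limsup\inf\cJ^t\le\inf\cJ$. The claims follow.
\end{proof}

\begin{remark}
For the plate of \cite{V13}, case (a) covers all energies $h^\beta$ with $4<\beta<8$, and case (b) covers $\beta=4$. In terms of the form $Q_2^H$ of \cite{V13},
\[
W_0(A)=\frac12\min_{G\in\Sym}Q_2^H(G,-A)+\frac1{24}Q_2(A).
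\]
For $\theta=0$ and $\kappa=1$, case (a) is the model of \cite{V15}. For $\lambda>0$ and homogeneous $W$, \eqref{excess} shows that the extra energy due to the wrinkles stays bounded as the curvature grows. This is analogous to Brazier's flattening of bent tubes \cite{B}.
\end{remark}

\subsection{Sharpness for a sinusoidal corrugation}

Let $0<\lambda<\infty$, let $\theta(y)=H\cos2\pi y_1$ with $H>0$, and let $W$ be homogeneous and isotropic. After multiplying $W$ by a constant we have $Q_2(G)=(1-\nu_0)|G|^2+\nu_0(\tr G)^2$, where $\nu_0$ is the Poisson ratio. Put
\[
E=1-\nu_0^2,\qquad s=\frac{\sqrt{3E}\,\lambda A_{22}}{2\pi^2},\qquad m=\frac{2\sqrt{3E}\,Hs}{1+s^2},\qquad
g(A)=\frac1{24}Q_2(A)+\frac{EH^2A_{22}^2}{4(1+s^2)}.
\]
The maximum of $|m|$ over all $A$ is $\sqrt{3E}H$.

\begin{lemma}\label{fourier}
For $\psi\in C_c^\infty(\R^2)$,
\[
\Big|4\pi^2\int\cos(2\pi y_1)(\partial_2\psi)^2\Big|\le\frac1{\sqrt2}\int|\nabla^2\psi|^2 .
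\]
For $\psi\in H^2_\#(Y)$, with integrals over $Y$, the same holds with the constant $\frac12$.
\end{lemma}

\begin{proof}
Let $\hat\psi(\xi)=\int\psi e^{-2\pi i\xi\cdot y}dy$ and $b(\xi)=4\pi^2|\xi|^2|\hat\psi(\xi)|$, so that $\int|\nabla^2\psi|^2=\int b^2$. The left side is at most
\[
\int\frac{\xi_2^2}{|\xi|^2|\xi+e_1|^2}\,b(\xi)b(\xi+e_1)\,d\xi=\int\sin^2\gamma(\xi)\,b(\xi)b(\xi+e_1)\,d\xi,
\]
where $\gamma(\xi)$ is the angle between $\xi$ and $\xi+e_1$. In the periodic case the integral is a sum over $\xi\in\Z^2$ with $\xi_2\ne0$. There $\sin^2\gamma\le\frac12$, which gives the second claim.

For the first claim fix $\xi$ with $-1<\xi_1\le0$ and $\xi_2\ne0$. Write $\gamma_j$ and $b_j$ for the values at $\xi+je_1$, $j\in\Z$. The angles $\gamma_-=\sum_{j<0}\gamma_j$ and $\gamma_+=\sum_{j>0}\gamma_j$ are at most $\pi/2$, and $\gamma_-+\gamma_0+\gamma_+=\pi$. On $[0,\pi/2]$ the function $\sin^2$, and hence $\sin^4$, is superadditive. Let $p_1,p_2,p_3\in[0,1]$ be the squared cosines of $\gamma_-,\gamma_0,\gamma_+$. The angles of a triangle satisfy $(1-p_1-p_2-p_3)^2=4p_1p_2p_3$. Therefore
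\[
\sum_j\sin^4\gamma_j\le\sum_{i=1}^3(1-p_i)^2=2+4p_1p_2p_3-2(p_1p_2+p_2p_3+p_3p_1)\le2 .
\]
Also $\sum_jb_j^2b_{j+1}^2\le\big(\sum_{j\text{ even}}b_j^2\big)\big(\sum_{j\text{ odd}}b_j^2\big)\le\frac14\big(\sum_jb_j^2\big)^2$. By the Cauchy--Schwarz inequality, $\sum_j\sin^2\gamma_j\,b_jb_{j+1}\le2^{-1/2}\sum_jb_j^2$. It remains to integrate over $\xi$.
\end{proof}

\begin{theorem}\label{sine}
The functionals $\cE^t$ $\Gamma$-converge to $\int_\omega g(A)\,dx'$ if and only if $EH^2\le2/3$. More precisely:
\begin{enumerate}
\item If $EH^2\le4/3$, then $W_\lambda=g$. If $EH^2\le2/3$, then every $A$ with $\det A=0$ is stable.
\item Let $EH^2>2/3$, and let $0<a_-<a_+$ be the two values of $A_{22}$ for which $m=\sqrt2$. Let $\hat g$ be obtained from $a\mapsto g(a\,e_2\otimes e_2)$ by affine interpolation on $[a_-,a_+]$ and on $[-a_+,-a_-]$. At every $z\in\cA$ with $A=a(x_2)e_2\otimes e_2$, $a\in L^\infty(\R)$, the $\Gamma$-limit exists and equals $\int_\omega\hat g(a)\,dx'$. For some constant $a$ it is strictly smaller than $\int_\omega g(A)\,dx'$.
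\end{enumerate}
In particular, for $2/3<EH^2\le4/3$ the functional $\cE_\lambda$ is not the $\Gamma$-limit.
\end{theorem}

\begin{proof}
We first minimize over correctors that depend only on $y_1$. Put $S=B-\theta K$. The entries $S_{11}$ and $S_{12}$ can be prescribed freely through $B_0$ and $\zeta$, while $S_{22}=(B_0)_{22}-A_{22}(\theta+\lambda\varphi)$. Minimizing over $S_{11}$, $S_{12}$ and $(B_0)_{22}$ leaves
\[
\frac1{24}Q_2(A)+\int_0^1\Big(\frac E2A_{22}^2(\theta+\lambda\varphi)^2+\frac1{24}(\varphi'')^2\Big)dy_1 .
\]
The minimum is attained at $\lambda\varphi=-s^2\theta/(1+s^2)$ and equals $g(A)$. Thus $W_\lambda\le g$. The first variation of the full cell functional at this corrector depends only on the $y_2$-average of the variation. So the corrector is a critical point of the full problem. Its stress and Airy function are
\[
\sigma=-\frac{EA_{22}}{1+s^2}\,\theta\,e_2\otimes e_2,\qquad\lambda F=\frac m{12}\cos2\pi y_1 .
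\]
For compactly supported or periodic $\psi$ we have $\int Q_2(\nabla^2\psi)=\int|\nabla^2\psi|^2$. By \eqref{det}, the inequality \eqref{stab} becomes
\[
\int|\nabla^2\psi|^2\ge4\pi^2m\int\cos(2\pi y_1)(\partial_2\psi)^2 .
\]
By Lemmas~\ref{fourier} and~\ref{calib}, $W_\lambda(A)=g(A)$ if $|m|\le2$, and $A$ is stable if $|m|\le\sqrt2$. This proves 1. The $\Gamma$-convergence for $EH^2\le2/3$ now follows from Theorem~\ref{main}.

To prove 2, let $A=a\,e_2\otimes e_2$. If $|a|\notin(a_-,a_+)$, then $A$ is stable and $W_\lambda(A)=\hat g(a)$. The values $a_-$ and $a_+$ have the same Airy function $F\in\cF$, given by $\lambda F=\frac{\sqrt2}{12}\cos2\pi y_1$. We compute $L_F(A)$ for this $F$ and all $a$. The functional $\cL_F$ is convex in $(B,\varphi)$ and invariant under translations in $y_2$, so it suffices to consider functions of $y_1$. For these,
\[
\cL_F=\int_0^1\Big(\frac12Q_2(S)-S_{22}F''-a\theta F''\Big)dy_1+\frac{a^2}{24}+\int_0^1\Big(\frac1{24}(\varphi'')^2-\lambda aF\varphi''\Big)dy_1 ,
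\]
where now $S$ and $\varphi$ vary independently. The minimum of the last integral is $-6\lambda^2a^2\int_0^1F^2=-a^2/24$. Hence $L_F(a\,e_2\otimes e_2)$ is affine in $a$. By Lemma~\ref{calib} it agrees with $g$ at $a_\pm$, so it equals $\hat g$ on $[a_-,a_+]$. For negative $a$ we use $-F$. Corollary~\ref{lower} now gives the lower bound $\int_\omega\hat g(a)$.

For the upper bound, replace $a(x_2)$, on the set where $a_-<|a|<a_+$, by increasingly fine mixtures of the two neighbouring values among $\pm a_-,\pm a_+$. This gives $a_n\rightharpoonup a$ weakly$*$ with $\int_\omega g(a_n e_2\otimes e_2)\to\int_\omega\hat g(a)$. The cylinders $z_n\in\cA$ with curvature $a_n(x_2)e_2\otimes e_2$, suitably positioned, converge to $z$. Theorem~\ref{upper} and a diagonal argument give a recovery sequence.

Finally, $\hat g=L_F\le W_\lambda\le g$ on $[a_-,a_+]$. Equality cannot hold throughout this interval, because $a\mapsto g(a\,e_2\otimes e_2)$ is real analytic and not affine.
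\end{proof}

\begin{remark}\label{open}
Theorem~\ref{sine} confirms the expectation expressed in \cite{V15} that at the critical scaling oscillations of another order than the period can be favourable. It also shows that the restriction on $\theta$ in Theorem~\ref{main}, case (b), cannot simply be dropped. For $0<\lambda<\infty$ and unstable curvatures, the natural candidate for the limit density is the multi-cell energy $W_\lambda^{\rm hom}$. Theorem~\ref{upper} proves the corresponding upper bound in all cases. We have not proved the matching lower bound in general; Corollary~\ref{lower} gives only $\sup_{F\in\cF}L_F$.
\end{remark}

\end{document}
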